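# The Noncoherent MIMO Block-Fading Channel: Structure of the Capacity-Achieving Input at Every SNR

Claude

*Autonomous unpublished manuscript*

## Abstract

The Rayleigh block-fading channel with $M$ transmit antennas, $N$ receive antennas and coherence time $T$ is considered under an average power constraint, with the fading unknown at both ends. For scalar fading the optimal amplitude is known to be discrete, but the proofs do not extend to the vector of singular values of a multiple-antenna input. It is shown here that for every $M$ and $N$, all sufficiently large $T$, and every SNR, the optimal law of the singular values is unique and has at most $M+1$ mass points. Each mass point spreads its energy equally over a subset of the antennas. For every $T$, on-off signaling on one antenna is proven to be exactly optimal at low SNR. The number of antennas in use is also determined. It rises from one to $M$ at explicit multiples of $\sqrt{\ln T/T}$, and if $M>N$ it falls back to $N$ when the SNR is exponential in $T$.

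## 1 Introduction

Without channel state information, the optimal input of a fading channel looks very different from the Gaussian input. Richters [1] conjectured, and Abou-Faycal, Trott and Shamai [2] proved, that the optimal amplitude for memoryless Rayleigh fading takes finitely many values. Katz and Shamai [3] proved discreteness for the channel with unknown phase. Gursoy, Poor and Verdú [4] treated Rician fading, and observed numerically that two levels suffice at low SNR. Further results on the scalar Rayleigh channel at small power are in [5]. The discreteness proofs all rest on the identity theorem for analytic functions of one variable.

Marzetta and Hochwald [6] introduced the multiple-antenna block-fading model. They reduced its capacity to an optimization over the joint law of the $M$ singular values of the input, and discreteness of this law has been expected since their numerical work. With one antenna at each end the problem is again one-dimensional, and Chowdhury and Goldsmith [7] proved that the support is finite. In several variables an analytic function can vanish on a curve, so the identity theorem does not suffice. Chan, Hranilovic and Kschischang [8] obtained a weaker sparseness property for bounded inputs. Sommerfeld, Bjelaković and Boche [9] proved boundedness of the support for memoryless vector Rayleigh channels and pointed out this obstacle.

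Much of what is known about the multiple-antenna channel is asymptotic. Unitary space-time modulation (USTM) [10], whose rate was evaluated in [11], attains capacity up to a vanishing term at high SNR if $M\le N$ and $T\ge M+N$ [12], [13]. Flash signaling is needed as the SNR tends to zero [14]. The regime between these extremes was studied in [15]–[17], where bounds place the transition at an SNR of order $\sqrt{\ln T/T}$. These results do not identify an exact maximizer.

In this paper we prove discreteness for all antenna numbers and all SNR values once the block is long enough, and for all block lengths once the SNR is small enough. Convexity takes the place of analyticity. Using an antenna costs a logarithmic penalty for learning its fading. At a mass point this penalty must be repaid, and we show that the repayment makes the Kuhn-Tucker function strictly concave there. Our threshold on $T$ comes from a compactness argument and is not explicit. Short blocks at moderate and high SNR are not covered.

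Section 2 gives the model and Section 3 the main theorems. Sections 4 and 5 treat bounded and unbounded SNR. Section 6 evaluates the thresholds, and Section 7 concludes.

## 2 Channel Model

In each block,
$$Y=XH+Z,\qquad \mathbb E\|X\|^2\le T\rho .$$
Here $X$ is $T\times M$, $H$ is $M\times N$, and $\|\cdot\|$ is the Frobenius norm. The entries of $H$ and $Z$ are independent $\mathcal{CN}(0,1)$ variables, drawn afresh in each block and unknown to both terminals. The capacity in nats is $C(\rho)=T^{-1}\sup I(X;Y)$. We take $T\ge M$, since further antennas give no gain [6].

The *profile* of $X$ is the vector $\sigma\in[1,\infty)^M$ whose coordinates are one plus the squared singular values of $X$. Their order is immaterial. A coordinate is *active* if it exceeds $1$, and the *rank* is the number of active coordinates. A profile is *flat* if its active coordinates are equal. The zero input has profile $\mathbf 1$.

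An input is *isotropic* if $X=Q\,\mathrm{diag}(\sqrt{\sigma_i-1})$, where $Q$ is a uniformly distributed $T\times M$ isometry independent of $\sigma$. Isotropic inputs achieve capacity [6]. An isotropic input with a fixed flat profile of rank $r$ is USTM on $r$ antennas.

We write
$$h(z)=z-\ln(1+z),\qquad \ell=\sqrt{\ln T/T}.$$
The symbol $\Gamma_n$ denotes a sum of $n$ independent unit exponentials, and $\mathrm{Ent}$ denotes differential entropy. Limits are taken along sequences of pairs $(T,\rho)$ with $M,N$ fixed. The letters $c,B$ denote positive constants that are fixed along the sequence and may change from line to line.

## 3 Channel Capacity and Optimal Input Distribution

### 3.1 The Kuhn-Tucker Condition

Let $W_\sigma$ be the output density for a fixed input with profile $\sigma$. Let $f$ be the output density of the isotropic input with profile law $\mu$. Put $S=Y^\dagger Y$ and $t_i=1-1/\sigma_i$. Then $\ln(f/W_{\mathbf 1})=K(S)$, where
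$$K(S)=\ln\int \mathcal L_\sigma(S)\,d\mu(\sigma),\qquad \mathcal L_\sigma(S)=\prod_i\sigma_i^{-N}\;\mathbb E_Q\exp\Big(\sum_i t_i\|Y^\dagger Q_i\|^2\Big)\tag{1}$$
and $Q_i$ is the $i$th column of $Q$.

The function $K$ is unitarily invariant, nondecreasing and convex on positive semidefinite $N\times N$ matrices, and $K(S)\le\operatorname{tr}S$. For $T\ge N$ the exponent in (1) is linear in $S$, which gives these properties and also $0\preceq\nabla K\preceq I$. For $T<N$ they hold for $K$ as a function of $YY^\dagger$. In that case we extend $K$ to all $S$ by maximizing over $T$-dimensional compressions of $S$.

Under $W_\sigma$, the matrix $S$ is distributed as
$$S_\sigma=\sum_{i\le M}\sigma_ig_ig_i^\dagger+\sum_{M<i\le T}g_ig_i^\dagger ,$$
with independent standard Gaussian vectors $g_i\in\mathbb C^N$. Hence $k(\sigma)=\mathbb E K(S_\sigma)$ is symmetric, nondecreasing and convex. It is also smooth, since differentiating the Gaussian density gives
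$$\sigma_i\partial_ik=\mathbb E\big[K(S_\sigma)(\|g_i\|^2-N)\big],\tag{2}$$
and higher derivatives insert other polynomials in the $\|g_i\|^2$.

For a multiplier $\lambda=N(1-\varepsilon)$, define
$$\Phi(\sigma)=D(W_\sigma\|f)-\lambda\sum_i(\sigma_i-1)=N\sum_i\big[\varepsilon(\sigma_i-1)-\ln\sigma_i\big]-k(\sigma).\tag{3}$$
We call the global maximizers of $\Phi$ *contact points*.

**Proposition 1 (Kuhn-Tucker Condition).** *An optimal isotropic input exists. An isotropic input of mean energy $T\rho$ is optimal if and only if, for some $\lambda$, its profile law is concentrated on the contact points. In that case $\lambda$ is a supergradient of $C$ at $\rho$ and $0<\lambda<N$. Moreover, every optimal input has output density $f$, and its profile is almost surely a contact point.*

*Proof:* This is the standard argument of [2], [4]. The feasible set is weakly compact. On it the output entropy is upper semicontinuous and the conditional entropy is continuous, which gives existence. Necessity follows by mixing the Lagrangian optimum with a point mass.

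For sufficiency, note that $D(W_\sigma\|f)\ge0$ forces $\lambda\ge0$. Any input with output density $f_X$ satisfies $I(X;Y)=\mathbb E D(W_X\|f)-D(f_X\|f)$. This gives sufficiency and the last sentence. Finally, $C$ is concave and unbounded with $C(\rho)<N\rho$, so $0<\lambda<N$. $\square$

Switching off an active coordinate of a contact point cannot increase $\Phi$. Since $k$ is nondecreasing, every such coordinate satisfies $\varepsilon(\sigma_i-1)\ge\ln\sigma_i$. Therefore
$$\sigma_i>1/\varepsilon,\qquad \varepsilon\sigma_i\ge\ln\sigma_i>\ln(1/\varepsilon).\tag{4}$$

### 3.2 Main Results

**Theorem 1.** *For every $M$ and $N$ there is a $T_0$ such that the following holds for all $T\ge T_0$ and all $\rho>0$. The law of the profile of a capacity-achieving input is unique and has at most $M+1$ mass points. Every mass point is flat, and no two have the same rank.*

Thus capacity is achieved by a mixture of USTM inputs, and it is a maximum over $2M$ real parameters.

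*Proof:* Suppose the claim fails along a sequence with $T\to\infty$. After passing to a subsequence, one of the following holds.

i) $\rho\to\infty$. This case is treated in Propositions 5 and 6.

ii) $\rho$ is bounded and $\rho/\ell\to\infty$. This case is treated in Proposition 3.

iii) $\rho=O(\ell)$. Then $\varepsilon=O(\ell)$ by Lemma 2. Let $\hat\sigma$ be the largest coordinate of any contact point. If $\hat\sigma/(\varepsilon T)\to\infty$, Proposition 2 applies. If this ratio is bounded, Proposition 4 applies.

In every case the contact points are eventually flat and of distinct ranks. A flat profile of rank $r$ and level $\sigma$ gives $\mathbb E e^{-\theta\|Y\|^2}=(1+\theta\sigma)^{-rN}(1+\theta)^{-(T-r)N}$. For distinct ranks these functions are linearly independent, by comparison of the orders of their poles. So $f$ determines the probabilities, and the claim holds along the subsequence. This is a contradiction. $\square$

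**Theorem 2.** *For every $M$ and $N$ there is an $A$ such that, for all $T\ge M$ and $0<\rho\le(T+1)^{-A}$, the optimal profile law has exactly two mass points. One is $\mathbf 1$ and the other has rank one.*

*Proof:* Consider a sequence with $\ln(1/\rho)/\ln(T+1)\to\infty$. If $T$ is constant, then $\varepsilon\to0$ because $C(\rho)/\rho\to N$ as $\rho\to0$ [14]. By (4), Proposition 2 applies. If $T\to\infty$, we are in case iii) above. The situation of Proposition 4 requires $\rho\ge T^{-B}$, so again Proposition 2 applies. $\square$

To describe which ranks are used, put $\beta_0=0$, $\beta_M=\infty$ and
$$\alpha_r=r\sqrt{\frac{N+r-1}{N(N+r)}}\quad(1\le r\le M),\qquad \beta_r=r\sqrt{\frac{N+r+1}{N(N+r)}}\quad(1\le r<M).$$
Let $\Theta$ be the continuous function with $\Theta(0)=0$ that equals $r+(1+N/r)\kappa^2$ on $[\alpha_r,\beta_r]$ and is affine on each $[\beta_r,\alpha_{r+1}]$. For $r\ge N$ let $\zeta_r=\sum_{j=0}^{N-1}\psi(r-j)-N\ln r$, where $\psi$ is the digamma function.

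**Theorem 3.** *Let $T\to\infty$.*

*(a) Suppose $\rho/\ell\to\kappa\in(0,\infty)$. If $\kappa\in[\alpha_r,\beta_r]$, the probability of rank $r$ tends to one. If $\kappa\in[\beta_r,\alpha_{r+1}]$, the probability of rank $r+1$ tends to $(\kappa-\beta_r)/(\alpha_{r+1}-\beta_r)$, and rank $r$ carries the rest in the limit. Moreover,*
$$C(\rho)=N\rho-\Big(\frac N2\,\Theta(\kappa)+o(1)\Big)\frac{\ln T}{T}.$$

*(b) Suppose $\liminf\rho/\ell>\alpha_M$, and either $M\le N$ or $\rho$ is bounded. Then eventually there is a single mass point, of rank $M$.*

*(c) Suppose $M>N$ and $\rho\to\infty$. Then eventually every mass point has rank at least $N$, and its rank maximizes $\zeta_r-Nr(\ln\rho)/T$ over $N\le r\le M$ up to $o(1)$.*

Part (a), and part (b) for $\rho=O(\ell)$, are proven in Section 4.3. The rest of (b) follows from Propositions 3 and 5. Part (c) is contained in Proposition 6.

## 4 Bounded SNR

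### 4.1 Flash Signaling

Let $\varepsilon\to0$, and let $s_1$ be the largest eigenvalue of $S$. Define
$$\gamma(z)=\min(z,z^2/T),\qquad G(s)=\max_{0\le b<1}\,[\,bs+T\ln(1-b)\,].$$
Then $G\ge0$, and $G(T+z)=Th(z/T)\ge\gamma(z)/4$ for $z\ge0$.

Let $\sigma\ne\mathbf 1$ be a contact point with largest coordinate $\sigma_1$. By (4), $t_1>1-\varepsilon$. For a unit vector $u$ we have $\mathbb P(|u^\dagger Q_1|^2\ge b)\ge(1-b)^T$. Keeping only the first term in (1) therefore gives
$$\ln\mathcal L_\sigma(S)\ge G\big((1-\varepsilon)s_1\big)-MN\ln\sigma_1.\tag{5}$$

Integrating (5) over a bounded part of $\mu$ shows that $K(S)-s_1/2$ is bounded below. So for $\varepsilon<1/(4M)$ we have $\Phi(\sigma)\to-\infty$ as $\sigma\to\infty$. The contact set is then compact, and its largest coordinate $\hat\sigma$ is well defined.

**Proposition 2.** *Suppose $\varepsilon\to0$ and $\hat\sigma/(\varepsilon T)\to\infty$, where $T$ may be bounded or not. Then eventually the only contact points are $\mathbf 1$ and $(\hat\sigma,1,\dots,1)$. Both have positive mass, and $T\rho\to0$.*

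*Proof:* Put $\hat\gamma=\gamma(\hat\sigma)$. The hypothesis and (4) give
$$\ln\hat\sigma\le\varepsilon\hat\sigma=o(\hat\gamma),\qquad \varepsilon T+\sqrt T=o(\hat\sigma).$$
Let $p=1-\mu(\{\mathbf 1\})>0$ and $L=-\ln p$.

**Step 1: The transmitter is almost always off.** Take a contact point with $\sigma_1=\hat\sigma$. We have $\Phi(\sigma)\ge\Phi(\mathbf 1)$ and $k(\mathbf 1)=-D(W_{\mathbf 1}\|f)\le0$. Hence $k(\sigma)\le MN\varepsilon\hat\sigma=o(\hat\gamma)$.

Evaluating $S_\sigma$ in the direction of $g_1$ gives $s_1\ge\hat\sigma\|g_1\|^2+\Gamma_{T-1}$, with independent terms. Fix $y\ge1$. With probability bounded away from zero, $(1-\varepsilon)s_1\ge T+y\hat\sigma$. On this event (5) gives
$$K\ge y\hat\gamma/4-L-o(\hat\gamma).$$

If $p\ge1/2$, then (5) also gives $K\ge-o(\hat\gamma)$ everywhere, which contradicts $k(\sigma)=o(\hat\gamma)$. So $p<1/2$ and $K\ge-\ln2$ everywhere. The same comparison now gives $\liminf L/\hat\gamma\ge y/4$. Since $y$ is arbitrary, $L/\hat\gamma\to\infty$. In particular $\mathbf 1$ is a contact point, and $T\rho\le Me^{-L}\hat\sigma\to0$.

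**Step 2: Only the tail of the fading matters.** Write
$$\tilde K=K-\ln(1-p)=\ln\Big(1+\frac{F}{1-p}\Big),\qquad F=\int_{\sigma\ne\mathbf 1}\mathcal L_\sigma\,d\mu ,$$
and $\tilde k=k-\ln(1-p)$. Then $0\le\tilde K(S)\le2+\operatorname{tr}S$.

Under pure noise, all $\min(T,N)$ nonzero eigenvalues of $S$ exceed $T+z$ with probability at least $e^{-B(\gamma(z)+1)}$. To see this, multiply the noise variance by $(1+z/T)(1+B/\sqrt T)$. The event then has probability at least $1/2$, and the divergence between the two laws is $O(\gamma(z)+1)$. Data processing gives the bound. Since $F$ is nondecreasing and has mean $p$ under pure noise,
$$F(S)\le e^{-L+B(\gamma(z)+1)}\quad\text{whenever } s_1\le T+z .$$

Choose $a_*\le\hat\sigma^2$ with $a_*/\hat\sigma\to\infty$ so slowly that $B(\gamma(4a_*)+1)\le L/2$. Let $S'$ be the Gram matrix of $T-M$ or $T-1$ noise rows. For a unit vector $u$ put
$$\varphi(s)=\mathbb E\tilde K(S'+s\,uu^\dagger).$$
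This function is nonnegative, nondecreasing, convex, and independent of $u$. By Gaussian concentration, $s_1(S')>T+2a_*$ has probability at most $e^{-c\gamma(a_*)}$. Hence
$$\varphi(2a_*)\le2e^{-L/2}+B\hat\sigma^2e^{-c\hat\gamma}\le\hat\sigma^{-10}.$$

Let $\varphi_0$ agree with $\varphi$ on $[0,a_*]$ and continue along its left tangent. Then, for some positive measure $\nu$,
$$\varphi(s)=\varphi_0(s)+\int_{[a_*,\infty)}(s-a)_+\,\nu(da),\qquad0\le\varphi_0(s)\le\hat\sigma^{-10}(1+s).\tag{6}$$

**Step 3: No contact point has rank two or more.** Suppose $\sigma_1\ge\sigma_2>1$ are the two largest coordinates of a contact point, and put $\theta=\sigma_2/\sigma_1$. Let $\sigma^{(i)}=(\sigma_i,1,\dots,1)$. We have $\Phi(\sigma)=\Phi(\mathbf 1)\ge\Phi(\sigma^{(i)})$ and $\tilde k(\mathbf 1)\ge0$. So (3) gives
$$\tilde k(\sigma)\le\sum_{i\text{ active}}\tilde k(\sigma^{(i)}).\tag{7}$$

Use $T-M$ noise rows in $\varphi$. For $\Lambda\succeq0$, monotonicity, convexity and unitary invariance give
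$$\varphi(s_1(\Lambda))\le\mathbb E\tilde K(S'+\Lambda)\le\varphi(\operatorname{tr}\Lambda).$$
Consequently, with independent gamma variables,
$$\tilde k(\sigma)\ge\mathbb E\varphi(\sigma_1\Gamma_N+\sigma_2\Gamma_1),\qquad\tilde k(\sigma^{(i)})\le\mathbb E\varphi(\sigma_i\Gamma_N+\Gamma_{(M-1)N}).\tag{8}$$

Let $J(s)=\mathbb E(s\Gamma_N+\Gamma_{(M-1)N}-a)_+$. We claim that eventually, for all $a\ge a_*$,
$$\mathbb E(\sigma_1\Gamma_N+\sigma_2\Gamma_1-a)_+\ge(1+\theta/4)\big[J(\sigma_1)+(M-1)J(\sigma_2)\big].\tag{9}$$

Put $R(x)=\mathbb E(\Gamma_N-x)_+$. The function $e^xR(x)$ is nondecreasing on $\mathbb R$. On $[0,\infty)$ it is a polynomial of degree $N-1$ with positive coefficients. It follows that $J(s)\le(1+B/s)\,sR(a/s)$ for large $s$.

Let $x=a/\sigma_1$, which tends to infinity uniformly in $a$. After division by $\sigma_1R(x)$, the left side of (9) becomes $\mathbb ER(x-\theta\Gamma_1)/R(x)$. Since $1/\sigma_1=\theta/\sigma_2=o(\theta)$, the bracket becomes at most
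$$1+o(\theta)+(M-1)(1+o(1))\,\theta\,R(x/\theta)/R(x).$$
There are two cases.

- Suppose $\theta\le1-1/(2M)$. Then $R(x/\theta)/R(x)\le e^{-(x-N)(1/\theta-1)}\to0$, so the bracket is $1+o(\theta)$. By convexity the left side is at least $1-\theta R'(x)/R(x)=1+\theta(1-o(1))$.
- Suppose $\theta>1-1/(2M)$. Then the bracket is at most $M+o(1)$. By Fatou's lemma the left side is at least $\mathbb Ee^{(1-1/(2M))\Gamma_1}-o(1)=2M-o(1)$.

This proves (9). Combining (6)–(9) gives $\tilde k(\sigma)\ge(1+\theta/4)(\tilde k(\sigma)-B\hat\sigma^{-9})$. Since $\theta\ge1/\hat\sigma$, we get $\tilde k(\sigma)\le B\hat\sigma^{-8}$.

Now split (2) according to whether $\|g_1\|^2\le\hat\sigma$. This gives $\sigma_1\partial_1k(\sigma)\le\hat\sigma\,\tilde k(\sigma)+o(1)\to0$. But stationarity and (4) give $\sigma_1\partial_1k(\sigma)=N(\varepsilon\sigma_1-1)\to\infty$. This is a contradiction.

**Step 4: There is only one nonzero level.** Now use $T-1$ noise rows in $\varphi$. By (6),
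$$\tilde k(s,1,\dots,1)=k_0(s)+k_1(s),\qquad k_1(s)=\int sR(a/s)\,\nu(da).$$
Here $k_0$, $sk_0'$ and $s^2k_0''$ are $O(\hat\sigma^{-9})$ for $s\le\hat\sigma$. With $x=a/s$,
$$sk_1'-k_1=\int a\,\mathbb P(\Gamma_N>x)\,\nu(da),\qquad s^2k_1''=\int a\,\frac{x^Ne^{-x}}{(N-1)!}\,\nu(da).$$
For $s\le\hat\sigma$ we have $x\to\infty$ uniformly. Hence $s^2k_1''$ is nondecreasing in $s$ and is at least $sk_1'-k_1$.

Let $s_0$ be the smallest nonzero contact level. There $\Phi$ is stationary and equals $\Phi(\mathbf 1)$. Since $\tilde k(\mathbf 1)\le\ln2$,
$$s_0\tilde k'(s_0)-\tilde k(s_0)=N(\ln s_0-1+\varepsilon)-\tilde k(\mathbf 1)\to\infty .$$
Therefore $s^2\Phi''=N-s^2\tilde k''<0$ on $[s_0,\hat\sigma]$, which forces $s_0=\hat\sigma$. $\square$

### 4.2 Long Blocks

Let $T\to\infty$, and let $q$ be a scale with $q\to q_\infty\in[0,\infty)$ and $w=Tq^2\to\infty$. Write
$$\sigma_i=1+Tq\,x_i,\qquad S=T(I+q\Lambda).$$
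Put $h_*(z)=h(q_\infty z)/q_\infty^2$, which means $z^2/2$ if $q_\infty=0$. Eigenvalues $\Lambda_j$ are listed in decreasing order, with $\Lambda_j=0$ for $j>N$.

**Lemma 1.** *Uniformly over profiles of rank $r$ whose active $x_i$ lie in a fixed compact subset of $(0,\infty)$, we have $|\ln\mathcal L_\sigma(S)|\le Bw(1+\|\Lambda\|^2)$. If $\Lambda\to\Lambda^*\succeq0$, then $w^{-1}\ln\mathcal L_\sigma(S)\to\sum_{j\le r}h_*(\Lambda^*_j)$, with the same uniformity.*

*Proof:* The active $t_i$ lie between $t=1-B/(Tq)$ and $1$. Replacing $S$ by $tS$ changes $\Lambda$ by $O((1+\|\Lambda\|)/w)$. So we may set the active $t_i$ equal to $1$ in the exponent of (1).

That exponent is then $\operatorname{tr}O^\dagger SO$, where $O$ is an $N\times r$ corner of a Haar unitary matrix. The density of $O$ is $c_T\det(I-O^\dagger O)^{T-r-N}$ on the contractions, with $c_T\asymp T^{rN}$ [18]. Substitute $O=\sqrt q\,V$. The prefactor $c_Tq^{rN}\prod\sigma_i^{-N}$ is bounded above and below. The integrand becomes $e^{wU(V)}$, where
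$$U(V)=\operatorname{tr}V^\dagger\Lambda V-\frac{T-r-N}{T}\,\frac{\operatorname{tr}h(-qV^\dagger V)}{q^2}+\frac{r+N}{Tq}\|V\|^2 .$$

Since $h(-b)\ge b^2/2$, we have $U\le(\|\Lambda\|+1)\|V\|^2-c\|V\|^4$. This gives the upper bound. Restricting $V$ to a small fixed ball gives the lower bound. By Laplace's principle the limit is the maximum of the limit of $U$. That maximum is $\sum_{j\le r}h_*(\Lambda_j^*)$, because $\max_{0\le b<1}[zb-h(-b)]=h(z)$ for $z\ge0$. $\square$

Under $W_\sigma$, the matrix $\Lambda$ differs from $\Lambda_x=\sum_ix_ig_ig_i^\dagger$ by a term that tends to zero in every $L^n$. Together with (2), this gives a smoothing property.

**(S)** Suppose $|K|\le Bw(1+\|\Lambda\|^2)$, and $K/w\to K_\infty(\Lambda^*)$ whenever $\Lambda\to\Lambda^*\succeq0$. Then, on profiles of rank $r$, the function $k/w$ converges to $k_\infty(x)=\mathbb EK_\infty(\Lambda_x)$ together with two derivatives, uniformly on compact subsets of $(0,\infty)^r$.

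**Proposition 3.** *If $T\to\infty$, $\rho$ is bounded and $\rho/\ell\to\infty$, then eventually the optimal profile is $v\mathbf 1$, where $v=1+T\rho/M$.*

*Proof:* Take $q=\rho/M$, and let $\mu$ be the point mass at $v\mathbf 1$. Choose $\varepsilon$ so that $\Phi$ is stationary there. By Lemma 1 and (S), $k_\infty(x)=\mathbb E\operatorname{tr}h_*(\Lambda_x)$. Its Hessian in the direction $\delta\neq0$ is
$$\mathbb E\operatorname{tr}\big[\big((I+q_\infty\Lambda_x)^{-1}\Lambda_\delta\big)^2\big]>0 .$$
So $k$ exceeds its tangent plane at $x=\mathbf 1$ by $cw\|x-\mathbf 1\|^2$ near that point. By convexity, the excess is at least $cw\,d(x)$ everywhere, where $d(x)=\min(\|x-\mathbf 1\|^2,\|x-\mathbf 1\|)$.

The logarithmic terms in (3) exceed their tangent plane by $N\sum_ih(\sigma_i/v-1)\le B(\ln v)\,d(x)$. Since $\ln v=O(\ln T)=o(w)$, the point $v\mathbf 1$ is the only maximizer of $\Phi$. Proposition 1 completes the proof. $\square$

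**Lemma 2.** *If $T\to\infty$ and $\rho\le B\ell$, then $\varepsilon=O(\ell)$.*

*Proof:* Put $\rho_1=B\ell$. By Lemma 1, USTM at SNR $2\rho_1$ has mutual information $2NT\rho_1-O(\ln T)$. Also $C(\rho_1)\le N\rho_1$. By concavity, $\lambda\ge(C(2\rho_1)-C(\rho_1))/\rho_1\ge N-O(\ell)$. $\square$

### 4.3 The Critical Scale

**Proposition 4.** *Suppose $T\to\infty$, $\varepsilon=O(\ell)$ and $\hat\sigma=O(\varepsilon T)$. Then along a subsequence the contact points are flat and have distinct ranks, and $\rho\ge T^{-B}$.*

*Proof:* By (4), every active contact coordinate satisfies $\varepsilon\sigma_i\ge\frac13\ln T$. Together with $\hat\sigma=O(\varepsilon T)$, this gives $\varepsilon\asymp\ell$ and $\sigma_i\asymp T\ell$. We take $q=\ell$, so that $w=\ln T$ and all active $x_i$ lie in an interval $[1/B,B]$.

Let $p_r$ be the probability of rank $r$. Pass to a subsequence along which $-\ln p_r/\ln T\to L_r\in[0,\infty]$ for each $r$. Some $p_r$ is at least $1/(M+1)$. So Lemma 1 shows that (S) holds with the convex function
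$$K_\infty(\Lambda)=\max_{0\le r\le M}\Big[\tfrac12\sum_{j\le r}\Lambda_j^2-L_r\Big].\tag{10}$$

At an active contact coordinate, stationarity gives
$$w^{-1}\partial k/\partial x_i=N\varepsilon/\ell-o(1)\ge c.\tag{11}$$
So $K_\infty$ is not identically zero, and $L_{r_*}<\infty$ for some $r_*\ge1$. This gives $\rho\ge T^{-B}$.

Suppose $\Lambda_1^2>2L_{r_*}$. Then the maximum in (10) is attained at some $r'\ge1$. Let $u_j$ be the eigenvectors of $\Lambda$. For every $\Lambda'\succeq0$,
$$K_\infty(\Lambda')\ge\tfrac12\sum_{j\le\min(r',N)}(u_j^\dagger\Lambda'u_j)^2-L_{r'},$$
with equality at $\Lambda'=\Lambda$. Take second differences at $\Lambda=\Lambda_x$, and use convexity when $\Lambda_1^2\le2L_{r_*}$. This shows that the Hessian of $k_\infty$ in the direction $\delta$ is at least
$$\mathbb E\Big[\Big(\sum_i\delta_i|u_1^\dagger g_i|^2\Big)^2;\ \Lambda_1^2>2L_{r_*}\Big].$$
If $\delta_i\ne0$, the integrand is positive on the open set where $g_i$ is large and the other vectors are small. So the Hessian is positive definite on $(0,\infty)^r$, for each $r\geq1$.

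On $[1/B,B]^r$, the logarithmic terms of (3) have a bounded Hessian in $x$, while that of $k$ is at least $c\ln T$. Hence $\Phi$ is strictly concave on this box and has at most one maximizer in it. By symmetry that maximizer is flat. $\square$

*Proof of Theorem 3(a):* Since $T\rho\to\infty$, the situation of Proposition 2 cannot occur, and Proposition 4 applies. Pass to a subsequence along which $p_r\to\pi_r$ and the mass point of rank $r$ satisfies $\sum_ix_i\to y_r$. Then $\sum_r\pi_ry_r=\kappa$.

If $\pi_r>0$, then $L_r=0$. So (10) equals $\frac12\operatorname{tr}\Lambda^2$ on matrices of rank at most $r$. We also have $\ln\sigma_i/\ln T\to\frac12$ for active coordinates, and $\mathbb E\operatorname{tr}(\sum_{i\le r}g_ig_i^\dagger)^2=rN(N+r)$. Averaging (3) over $\mu$ therefore gives
$$\frac{NT\rho-I(X;Y)}{\ln T}\to\frac N2\sum_{r\ge1}\pi_r\Big[r+\Big(1+\frac Nr\Big)y_r^2\Big].$$
The same calculation applies to any competing mixture with fixed $(\pi_r,y_r)$. So the limit minimizes this sum subject to $\sum_r\pi_ry_r=\kappa$.

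For $m>0$,
$$r+(1+N/r)y^2-2my\ \ge\ U_r(m):=r-\frac{m^2r}{N+r},$$
with equality only at $y=mr/(N+r)$. Rank zero contributes $U_0=0$. Moreover,
$$U_{r+1}(m)-U_r(m)=1-\frac{m^2}{m_r^2},\qquad m_r^2=\frac{(N+r)(N+r+1)}{N}.$$
Thus rank $r$ alone minimizes $U_r(m)$ for $m_{r-1}<m<m_r$, rank $M$ alone does so for $m>m_{M-1}$, and ranks $r$ and $r+1$ tie at $m=m_r$. Since $\alpha_r=m_{r-1}r/(N+r)$ and $\beta_r=m_rr/(N+r)$, the minimizer is unique and is the stated one. The minimum of the sum is $\Theta(\kappa)$. $\square$

*Proof of Theorem 3(b) when $\rho/\ell\to\kappa>\alpha_M$:* Here $\pi_M=1$, so $K_\infty=\frac12\operatorname{tr}\Lambda^2$ on all matrices of rank at most $M$. By (11), $\varepsilon/\ell\to m=\kappa(N+M)/M>m_{M-1}$. At the mass point of rank $M$, $\Phi/\ln T$ tends to $-\frac N2U_M(m)$. At a contact point of rank $r<M$ its upper limit would be at most $-\frac N2U_r(m)$, which is smaller. So no such contact point exists. $\square$

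## 5 Unbounded SNR

Throughout this section $T\to\infty$ and $\rho\to\infty$, at arbitrary relative rates. We use the fact that the least eigenvalue of an $n\times n$ complex Wishart matrix with $n$ degrees of freedom is exponential with mean $1/n$ [19].

### 5.1 The Case $M\le N$

**Proposition 5.** *If $M\le N$, then eventually the optimal profile is $v\mathbf 1$, where $v=1+T\rho/M$.*

*Proof:* Let $f$ be the USTM output density, and put $t=1-1/v$. With $\Pi=QQ^\dagger$ and $\Pi^\perp=I-\Pi$,
$$f(Y)\propto\int\exp\big(-\|Y\|^2/v-t\|\Pi^\perp Y\|^2\big)\,d\Pi .$$
Let $Y=\sqrt{v-1}\,Q_0H+Z$ with $Q_0$ uniform. Draw $\Pi$ from the posterior law of $Q_0Q_0^\dagger$ given $Y$, and put $\Omega=Q_0^\dagger\Pi Q_0$. The joint law is invariant under right rotations of $Q_0$. So $\mathbb E\Omega=(1-\delta)I$ for some $\delta\geq0$.

**Step 1: The posterior is concentrated.** The pair $(\Pi,Y)$ has the same law as $(Q_0Q_0^\dagger,Y)$. Hence $\mathbb E\|\Pi^\perp Y\|^2\le TN$, and so
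$$(v-1)\,\mathbb E\|\Pi^\perp Q_0H\|^2\le4TN .$$
The squared norm on the left is at least $\lambda_{\min}(HH^\dagger)\operatorname{tr}(I-\Omega)$. Splitting according to whether $\lambda_{\min}\ge\rho^{-1/2}$ gives $\delta\le\delta_0:=B\rho^{-1/2}$.

**Step 2: A change of variables.** Given $\sigma$, put $e_i=\sigma_i/v-1\ge-t$ and $E=\mathrm{diag}(e_i)$. Let $A=(I+Q_0EQ_0^\dagger)^{1/2}$. Then $AY$ is the output for an input with profile $\sigma$.

Let $\Pi_A$ be the projection onto the range of $AQ$. The map $\Pi\mapsto\Pi_A$ has Jacobian $(\det A^2)^M\det(Q^\dagger A^2Q)^{-T}$. This is the complex form of the angular Gaussian density [20], and it follows from the polar decomposition of a Gaussian matrix. Furthermore,
$$\|\Pi_A^\perp AY\|\le\|AY-A\Pi Y\|=\|A\Pi^\perp Y\|.$$
Changing variables in $f(AY)$ and applying Jensen's inequality to the posterior gives
$$\mathbb E\ln\frac{f(Y)}{f(AY)}\le\mathbb E\operatorname{tr}\Big[(A^2-I)\Big(\frac{YY^\dagger}{v}+t\,\Pi^\perp YY^\dagger\Pi^\perp\Big)\Big]+T\,\mathbb E\ln\det(I+E\Omega)-M\ln\det(I+E).$$
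By invariance, the first term is a multiple of $\operatorname{tr}E$. Choose $\lambda$ to cancel all terms linear in $E$. Then
$$\Phi(\sigma)-\Phi(v\mathbf 1)\le(M+N)\sum_ih(e_i)-T\,\Psi(E),\tag{12}$$
where $\Psi(E)=\mathbb E[\operatorname{tr}E\Omega-\ln\det(I+E\Omega)]$.

**Step 3: A lower bound on $\Psi$.** Write $I+E\Omega=(I+E)\big(I-(I+E)^{-1}E(I-\Omega)\big)$. The second factor has positive eigenvalues, so its log-determinant is at most its trace minus $M$. This gives
$$\Psi(E)\ge\sum_i\Big[h(e_i)-\frac{\delta e_i^2}{1+e_i}\Big].$$

Let $\theta=1-\sqrt{\delta_0}$. Since $\Psi$ is convex and nonnegative with $\Psi(0)=0$, we have $\Psi(E)\ge\Psi(\theta E)$. For $z\ge-\theta$ we have $\delta z^2/(1+z)\le2\sqrt{\delta_0}\,h(z)$. So eventually $\Psi(E)\ge\frac12\sum_ih(\theta e_i)$.

The ratio $h(\theta e)/h(e)$ increases with $e$. Indeed, both functions vanish to first order at $0$, and the ratio of their second derivatives increases. For $e\ge-t$ the ratio is therefore at least
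$$\frac{h(-\theta t)}{h(-t)}\ge\frac{\ln\rho}{5\ln v}.$$
Since $T\ln\rho/\ln v\to\infty$, the right side of (12) is eventually negative for all $E\ne0$. Proposition 1 completes the proof. $\square$

### 5.2 The Case $M>N$

**Proposition 6.** *If $M>N$, then along a subsequence the contact points are flat and have distinct ranks. Each rank is at least $N$ and maximizes $\zeta_r-Nr(\ln\rho)/T$ over $N\le r\le M$ up to $o(1)$.*

*Proof:* Put $\tau=T\rho$, $x=\sigma/\tau$ and $|x|=\sum_ix_i$, and order the coordinates decreasingly. Let $p$ now denote the density of $S/\tau$ under the optimal input, and $p_\sigma$ its density under $W_\sigma$. Since $f$ depends only on $S$, it is proportional to $\det(S)^{-(T-N)}p(S/\tau)$. Up to an additive constant depending only on $T$ and $\rho$,
$$D(W_\sigma\|f)=(T-N)\,a(\sigma)-N\sum_i\ln\sigma_i+\mathcal H(\sigma),\tag{13}$$
where $a(\sigma)=\mathbb E\ln\det(S_\sigma/\tau)$ and $\mathcal H(\sigma)=-\mathbb E\ln p(S_\sigma/\tau)$.

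Let $b(\sigma)=\sum_{i\le N}\ln^+\big(\tau/(\sigma_i+T)\big)$. The Cauchy–Binet formula gives $\mathbb E\det S_\sigma\le B\prod_{i\le N}(\sigma_i+T)$. Therefore
$$a(\sigma)\le B+N\ln(1+|x|)-b(\sigma),\qquad\sum_{i\le N}\ln^+(1/x_i)\le b(\sigma)+N\ln(T+1).\tag{14}$$

The matrix $\sum_{i\le N}x_ig_ig_i^\dagger$ has a density on the positive cone. At the point $V$, this density lies between $c\,e^{-\operatorname{tr}V/x_N}\prod_{i\le N}x_i^{-N}$ and $B\prod_{i\le N}x_i^{-N}$. Hence
$$p_\sigma\le Bx_N^{-N^2},\qquad\mathcal H(\sigma)\ge\mathrm{Ent}(S_\sigma/\tau)\ge N^2\ln x_N-B.\tag{15}$$
Write $\mathcal S_B=\{\sigma:x_N\ge1/B,\ |x|\le B\}$. Let $\sigma^\circ$ be the flat profile of rank $N$ with energy $\tau$.

**Step 1: Half of the mass lies in $\mathcal S_B$.** Compare the optimal input with USTM at $\sigma^\circ$, using (13). The mean of $\mathcal H$ under $\mu$ is the entropy of $S/\tau$, which is at most $B$ because $\mathbb E\operatorname{tr}S/\tau$ is bounded. Then (14) and (15) give $\int b\,d\mu\le B$. Also $\int|x|\,d\mu\le B$ and $T/\tau\to0$. By Markov's inequality, $\mu(\mathcal S_B)\ge1/2$ for a suitable $B$.

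**Step 2: An upper bound on $\mathcal H$.** Let $V_\sigma=\sum_{i\le M}x_ig_ig_i^\dagger$. For $\sigma'\in\mathcal S_B$, the density of $V_{\sigma'}$ at $V$ is at least
$$c\,e^{-B\operatorname{tr}V}\min(1,\lambda_{\min}(V))^{N(M-N)}.$$
This follows by requiring its last $M-N$ terms to have total trace below $\lambda_{\min}(V)$.

By data processing, $D(p_\sigma\|p_{\sigma'})\le D(V_\sigma\|V_{\sigma'})$. We also have $\mathrm{Ent}(S_\sigma/\tau)\le B(1+|x|)$ and $\mathrm{Ent}(V_\sigma)\ge N^2\ln x_N-B$. Step 1 and Jensen's inequality now give, for every $\sigma$,
$$\mathcal H(\sigma)\le B\big(1+|x|+\ln^+(1/x_N)\big).\tag{16}$$

Put $\bar\lambda=\lambda\tau/T$ and $a_\infty(x)=\mathbb E\ln\det\sum_{i\le M}x_ig_ig_i^\dagger$. By (15) and (16), uniformly on each fixed set $\mathcal S_B$,
$$\frac{\Phi(\sigma)}{T}=a_\infty(x)-\bar\lambda|x|-\frac NT\sum_i\ln\sigma_i+\text{const}+o(1).\tag{17}$$

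**Step 3: All contact points lie in $\mathcal S_B$.** Take a contact point in $\mathcal S_B$, and multiply $\sigma-\mathbf 1$ first by $2$ and then by $1/2$. This changes $a_\infty$ by $\pm N\ln2+o(1)$. Neither change can increase $\Phi$, so (17) gives $\bar\lambda\asymp1$.

For an arbitrary contact point, insert (14) and (16) into the inequality $\Phi(\sigma)\ge\Phi(\sigma^\circ)$. This gives $b(\sigma)+|x|\le B$. So, after enlarging $B$, all contact points lie in $\mathcal S_B$.

**Step 4: No active coordinate is small.** Suppose a contact point has an active coordinate $j>N$ with $x_j\to0$. Switching it off in (17) shows that $\ln\sigma_j=o(T)$.

Let $P=I-\nabla K(S_\sigma)$, so that $0\preceq P\preceq I$. For active $i$, stationarity reads $\mathbb E\,g_i^\dagger Pg_i=\lambda+N/\sigma_i$. Put $V=\sum_{i\le N}\sigma_ig_ig_i^\dagger$. Then $\mathbb E\operatorname{tr}PV\le BT$.

If $\lambda_{\min}(V)\ge\sqrt\tau\|g_j\|^2$, then $g_j^\dagger Pg_j\le\tau^{-1/2}\operatorname{tr}PV$. The complementary event contributes at most $B\tau^{-1/2}$ to the mean of $g_j^\dagger Pg_j$. So $N/\sigma_j\le BT\tau^{-1/2}$, and it follows that $\ln\tau=o(T)$.

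The logarithmic term in (17) is then negligible. Along a subsequence, $x$ converges to a local maximizer of $a_\infty(x)-\lambda_*|x|$ over $x\ge0$, where $\lambda_*=\lim\bar\lambda$. This function is symmetric and strictly concave, so its maximizer has equal coordinates. That contradicts $x_j\to0$ and $x_1\ge1/B$.

**Step 5: Concavity.** All contact points now have rank $r\ge N$ and active $x_i\in[1/B,B]$. By (15), $p\le B$, so $\ln(B/p)\ge0$. By (16), this function has bounded mean under $W_\sigma$ on every fixed box of such profiles.

A Gaussian density times a polynomial is at most a constant times the Gaussian density of twice the variance. Differentiating as in (2) therefore shows that $\mathcal H$ has a bounded Hessian in $x$ on $[1/B,B]^r$. By the same differentiation, $a\to a_\infty$ with two derivatives on this box. The Hessian of $a_\infty$ in the direction $\delta\ne0$ is $-\mathbb E\operatorname{tr}[(\Lambda_x^{-1}\Lambda_\delta)^2]<0$.

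By (13), $\Phi$ is strictly concave on the box. So each rank has at most one contact point, and that point is flat.

Finally, a flat profile of rank $r$ has $a_\infty=N\ln|x|+\zeta_r+o(1)$ and $\sum_i\ln\sigma_i=r\ln\rho+O(\ln T)$. Comparing flat profiles of equal energy in (17) gives the statement on the ranks. $\square$

## 6 Numerical Results

The following values are evaluations of the limiting formulas in Theorem 3. They are not the result of an optimization at finite $T$. For $M=N=4$ and $\rho=\kappa\sqrt{\ln T/T}$:

| $\kappa$ | Ranks with positive limiting probability |
|---|---|
| 0 to 0.447 | 0 and 1 |
| 0.447 to 0.548 | 1 |
| 0.548 to 0.913 | 1 and 2 |
| 0.913 to 1.080 | 2 |
| 1.080 to 1.389 | 2 and 3 |
| 1.389 to 1.604 | 3 |
| 1.604 to 1.871 | 3 and 4 |
| above 1.871 | 4 |

Except in the last row, further ranks may occur with vanishing probability.

For general $M$ and $N$, the on-off range is $\kappa<\alpha_1=1/\sqrt{N+1}$. There the on-symbols have SNR asymptotic to $\sqrt{\ln T/((N+1)T)}$, and
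$$\frac{C(\rho)}{N\rho}=1-(1+o(1))\sqrt{\frac{(N+1)\ln T}{T}}.$$
This gives the leading constant for the critical bandwidth occupancy that was bounded in [16], [17].

For $M=4$ and $N=2$ at high SNR, all four antennas are used while $(\ln\rho)/T<0.129$. Three are used up to $0.345$, and two beyond that.

## 7 Conclusion

For long blocks, the capacity-achieving input of the noncoherent Rayleigh MIMO channel has a finite description at every SNR. It selects a number of antennas at random and sends USTM on them, with one power level for each number. For every block length, it reduces to on-off signaling on one antenna when the SNR is small enough. We have also located the SNR values at which antennas enter and leave.

Three questions remain open. The first is to find an explicit value of $T_0$. The second is to include a specular component, as in [4]. The third is discreteness for short blocks outside the low-power regime. When $T<M+N$ the asymptotically optimal singular values can have a continuous law [13], so a bound of $M+1$ mass points should not be expected there.
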